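\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The exponential rate in the Blaschke-Lebesgue problem]{The exponential rate in the spherical Blaschke-Lebesgue problem: one profile for all widths and a square-root cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

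\begin{abstract}
Let $\sigma_n(w)$ be the least relative effective radius of a body of constant width $w$ on $\Sph^n$. We prove that $\sigma(w)=\lim_n\sigma_n(w)$ exists for every $w\in(0,\pi)$, and that all these limits, together with the Euclidean one, are given by exact formulas in a single function of one variable. Thus the rates for widths above $\pi/2$ determine the rates below $\pi/2$ and the Euclidean rate. In particular, the Euclidean bodies of Arman, Bondarenko, Nazarov, Prymak and Radchenko are asymptotically optimal if and only if the spherical bodies of Hall, Prymak and Sujsuntinukul are asymptotically optimal at one explicit width, about $99.3^\circ$. We also show that $\sigma$ has its unique minimum at $\pi/2$, and we find the exact order of its singularity there: $\sigma(w)-1/\sqrt2\asymp|w-\pi/2|^{1/2}$ on both sides. The proofs use a Gaussian integral of the farthest-point distance, Ehrhard's inequality, and a monotonicity formula for two correlated Gaussian vectors in a convex cone.
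\end{abstract}

\maketitle

\section{Introduction}

How small can the volume of a convex body of constant width be? In the plane the answer is the Reuleaux triangle, by the theorem of Blaschke and Lebesgue; see \cite{MMO}. In high dimensions one asks for the exponential rate. Let $r_n$ be the minimum of $(\vol_n(K)/\vol_n(\mathbb B^n_E))^{1/n}$ over bodies $K\subset\R^n$ of constant width $2$, where $\mathbb B^n_E$ is the unit ball. Schramm \cite{SchrammVol} showed that $r_n\ge\sqrt3-1$ and asked whether $r_n$ converges. Arman, Bondarenko, Nazarov, Prymak and Radchenko \cite{ABNPR} constructed bodies showing that $\limsup r_n\le0.8907\ldots$.

Hall, Prymak and Sujsuntinukul \cite{HPS} studied the problem on the unit sphere $\Sph^n\subset\R^{n+1}$. Write $\mathcal C_n(w)$ for the class of spherical bodies of constant width $w\in(0,\pi)$, $\nu_n$ for the uniform probability measure, and $\mathbb B^n(w/2)$ for a geodesic ball of radius $w/2$. Put
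\[
T_n(w):=\inf_{K\in\mathcal C_n(w)}\nu_n(K),\qquad
\sigma_n(w):=\left(\frac{T_n(w)}{\nu_n(\mathbb B^n(w/2))}\right)^{1/n}.
\]
They obtained explicit bounds
\[
0<\sigma_\ell(w)\le\liminf_{n\to\infty}\sigma_n(w)\le\limsup_{n\to\infty}\sigma_n(w)\le\sigma_u(w)<1,
\]
and left the convergence of $\sigma_n(w)$ open. Their two bounds do not meet at any width. They also have different shapes at $w=\pi/2$, where $\sigma_u$ has a minimum and $\sigma_\ell$ has a local maximum.

The sphere has no dilations, so each width seems to pose its own problem. We show that all of them, and the Euclidean problem too, are governed by one function. For a non-empty compact set $Y\subset\R^n$, let
\[
R_Y(x):=\max_{y\in Y}\|x-y\|,\qquad G(Y):=(2\pi)^{-n/2}\int_{\R^n}e^{-R_Y(x)^2/2}\,dx.
\]
For $0\le s<1$, define the \emph{profile}
\begin{equation}\label{eq:z}
z(s):=\inf_{n\ge1}\ \inf_{Y\subset\R^n}\left(G(Y)\exp\frac{(\diam Y)^2}{4(1-s^2)}\right)^{1/n},
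\end{equation}
and for $0<c\le1$ put
\begin{equation}\label{eq:Z}
Z(c):=\max_{0\le s\le\sqrt{c/(1+c)}}z(s)\sqrt{\frac{2\,(c-(1+c)s^2)}{c-s^2}}.
\end{equation}

\begin{theorem}\label{thm:formula}
The limit $\sigma(w):=\lim_{n\to\infty}\sigma_n(w)$ exists for every $w\in(0,\pi)$, and
\[
\sigma(w)=\begin{cases}
Z(\cos w)&\text{if }0<w<\pi/2,\\[1ex]
\dfrac{z(\sqrt{-\cos w})}{\sin(w/2)}&\text{if }\pi/2\le w<\pi.
\end{cases}
\]
Moreover, $\lim_{n\to\infty}r_n=Z(1)=\lim_{w\to0^+}\sigma(w)$.
\end{theorem}

So the restriction of $\sigma$ to $[\pi/2,3\pi/4]$ determines $\sigma$ on $(0,\pi/2)$ and the Euclidean constant exactly. Our second theorem describes the shape of $\sigma$.

\begin{theorem}\label{thm:cusp}
We have $z(0)=1/2$ and, for $0<s<1$,
\begin{equation}\label{eq:zbounds}
\max\left\{\frac12\Big(1-\frac{\tan^{-1}2s}{\pi}\Big)^{-1/2},\ \Big(\frac{4s}{s+\sqrt{12-3s^2}}\Big)^{1/2}\right\}\le z(s)\le\frac{1+s}2 .
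\end{equation}
The function $\sigma$ is continuous on $(0,\pi)$ and strictly decreasing on $(0,\pi/2]$. Its minimum is $1/\sqrt2$, attained only at $\pi/2$. As $w\to\pi/2$ from either side,
\begin{equation}\label{eq:cusp}
\frac{2}{\pi\sqrt3}-o(1)\le\frac{\sqrt2\,\sigma(w)-1}{\sqrt{|w-\pi/2|}}\le1+o(1).
\end{equation}
\end{theorem}

The upper bounds in \eqref{eq:zbounds} and \eqref{eq:cusp} come from the construction of \cite{HPS}. The lower bound in \eqref{eq:cusp} shows that no other construction can remove the square-root cusp. Some numerical consequences of the two theorems, rounded outward, are as follows.
\[
\begin{array}{l|cccc}
&w\to0^+&w=\pi/3&w=\pi/2&w=2\pi/3\\\hline
\text{lower bound of \cite{SchrammVol,HPS}}&0.732&0.666&0.610&0.942\\
\text{lower bound proved here}&0.838&0.803&1/\sqrt2&0.977\\
\text{upper bound of \cite{ABNPR,HPS}}&0.891&0.874&1/\sqrt2&0.986
\end{array}
\]
The first two entries of the middle row come from $s=0.46$ and $s=0.4$ in \eqref{eq:Z}.

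Let $s_*=0.4030\ldots$ be the root of $2s^3-2s^2-2s+1$ in $(0,1/\sqrt2)$, and set $w_*:=\cos^{-1}(-s_*^2)\approx99.3^\circ$. The constant of \cite{ABNPR} is $r_*:=(1+s_*)\sqrt{s_*}=0.8907\ldots$.

\begin{corollary}\label{cor:equiv}
We have $\lim_nr_n=r_*$ if and only if $\sigma(w_*)$ equals the upper bound $\sigma_u(w_*)=(1+s_*)/\sqrt{2(1+s_*^2)}$ of \cite{HPS}.
\end{corollary}

We do not determine $z(s)$ for any $0<s<1$, nor the constant in \eqref{eq:cusp}. It remains open whether $z(s)=(1+s)/2$. By Theorem~\ref{thm:formula}, this identity would settle the Euclidean rate and every spherical rate at once.

The proof of Theorem~\ref{thm:formula} compares each volume with a Laplace transform that can be expressed through $G$. For the upper bounds, we lift Cartesian powers of a Euclidean set to the sphere (Section~\ref{sec:upper}). Matching lower bounds follow from Ehrhard's inequality (Section~\ref{sec:lower}), and convex duality gives the formulas (Section~\ref{sec:profile}). For the cusp, we compare two independent Gaussian vectors in a cone with two strongly correlated ones (Section~\ref{sec:central}). The use of two Gaussian vectors and the Moreau decomposition of their difference comes from the autocorrelation argument in \cite{HPS}, which proves an estimate announced by Nazarov.

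\section{Basic spherical and Gaussian geometry}\label{sec:basic}

\subsection{Bodies of constant width}

Given $w$, we use the notation
\[
N:=n+1,\qquad c:=|\cos w|,\qquad\kappa:=\max\{\cos w,0\}.
\]
Call a non-empty compact set $A\subset\Sph^n$ \emph{$c$-acute} if $\langle a,a'\rangle\ge c$ for all $a,a'\in A$, and let
\[
K(A):=\{x\in\Sph^n:\langle x,a\rangle\ge\kappa\text{ for all }a\in A\}.
\]
We use two standard facts; see \cite{HW,Lassak}. For $\delta\le\pi/2$, the bodies of constant width $\delta$ are exactly the inclusion-maximal sets of diameter at most $\delta$. Also, the spherical dual $K^*=\{x:\langle x,y\rangle\ge0\text{ for all }y\in K\}$ of a body of constant width $w$ has constant width $\pi-w$. These facts imply:
\begin{itemize}
\item[(S1)] every $K\in\mathcal C_n(w)$ equals $K(A)$ for some $c$-acute set $A$;
\item[(S2)] for every $c$-acute set $A$, the set $K(A)$ contains a member of $\mathcal C_n(w)$.
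\end{itemize}
For (S1), take $A=K$ if $w\le\pi/2$ and $A=K^*$ otherwise. For (S2), extend $A$ to a maximal $c$-acute set $\hat A$; then $K(\hat A)\in\mathcal C_n(w)$ and $K(\hat A)\subset K(A)$. Recall also that $\nu_n(\mathbb B^n(w/2))^{1/n}\to\sin(w/2)$.

In $\R^n$, a body of constant width $d$ satisfies $K=\{R_K\le d\}$, and every set of diameter at most $d$ lies in such a body \cite{MMO}.

\subsection{Gaussian tools}

Let $\gamma$ be the standard Gaussian measure, $g$ a standard Gaussian vector, and $\Phi$ the normal distribution function. The $\gamma$-measure of the cone over $K\subset\Sph^n$ is $\nu_n(K)$. We need the following results.
\begin{itemize}
\item[(G1)] (Pr\'ekopa \cite{Prekopa}) If $V(x,t)$ is jointly convex, then $t\mapsto\log\int e^{-V(x,t)}dx$ is concave.
\item[(G2)] (Ehrhard \cite{Ehrhard}) If $F$ is convex, then $t\mapsto\Phi^{-1}(\gamma\{F\le t\})$ is concave for $t>\inf F$.
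\item[(G3)] (Brascamp and Lieb \cite{BL}) Under $\gamma$ conditioned on a convex set, an $L$-Lipschitz function has variance at most $L^2$.
\item[(G4)] Let $f=\sum_kf_k$ be the Hermite expansion of $f$ in $L^2(\gamma)$. Then $\E\|\nabla f(g)\|^2=\sum_kk\|f_k\|_2^2$. If $g,g'$ are standard Gaussian vectors with correlation $\rho$, then $\E f(g)f(g')=\sum_k\rho^k\|f_k\|_2^2$.
\end{itemize}

\subsection{The farthest-point functional}

For a Cartesian product, both $R_Y^2$ and $(\diam Y)^2$ are sums over the factors. Hence $G(Y_1\times Y_2)=G(Y_1)G(Y_2)$. For $D>0$, define
\[
m(D):=\inf\Big\{\tfrac1n\log G(Y):\ n\ge1,\ Y\subset\R^n,\ (\diam Y)^2\le Dn\Big\}.
\]
Directly from \eqref{eq:z},
\begin{equation}\label{eq:zm}
\log z(s)=\inf_{D>0}\Big\{m(D)+\frac{D}{4(1-s^2)}\Big\}.
\end{equation}

\begin{lemma}\label{lem:m}
The function $m$ is finite and convex on $(0,\infty)$, and all its subgradients are at most $-1/4$.
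\end{lemma}
\begin{proof}
For $y\in Y$ we have $R_Y(x)^2\le2\|x-y\|^2+2(\diam Y)^2$, so $m(D)\ge-D-\frac12\log2$. If $Y\subset\R^k$ is the vertex set of a centered regular simplex with circumradius $\rho$, then averaging over the vertices gives $R_Y(x)^2\ge\|x\|^2+\rho^2$. Thus $G(Y)\le e^{-\rho^2/2}$, where $\rho^2=\frac{k}{2k+2}(\diam Y)^2$. Letting $k\to\infty$, we get $m(D)\le-D/4$.

Given $Y_i\subset\R^{n_i}$ for $i=1,2$, the product $Y_1^{n_2}\times Y_2^{n_1}$ shows that $m$ is midpoint convex. Being monotone, it is convex. A subgradient larger than $-1/4$ would contradict $m(D)\le-D/4$ for large $D$.
\end{proof}

\section{Upper bounds for all widths}\label{sec:upper}

\subsection{A Laplace transform}

For a non-empty compact set $A\subset\Sph^n$ and $x\in\R^N$, put
\[
h_A(x):=\max_{a\in A}\langle-x,a\rangle,\qquad F_A(x):=\sqrt N\,h_A(x)+\frac\kappa2\big(N+\|x\|^2\big).
\]
Both functions are convex. The cone over $K(A)$ is $\{h_A(x)+\kappa\|x\|\le0\}$, and
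\begin{equation}\label{eq:F}
F_A(x)=\sqrt N\big(h_A(x)+\kappa\|x\|\big)+\frac\kappa2\big(\|x\|-\sqrt N\big)^2 .
\end{equation}
The map $\mu\mapsto\varrho:=\mu^2/(1+\kappa\mu)$ is an increasing bijection of $(0,\infty)$. Define
\[
J(\varrho):=\tfrac12\big(\varrho-\kappa\mu-\log(1+\kappa\mu)\big).
\]
Since $R_{\rho A}(x)^2=\|x\|^2+2\rho h_A(x)+\rho^2$ for $\rho>0$, the substitution $x\mapsto x/\sqrt{1+\kappa\mu}$ gives
\begin{equation}\label{eq:laplace}
\E e^{-\mu F_A(g)}=e^{NJ(\varrho)}\,G\big(\sqrt{\varrho N}\,A\big).
\end{equation}
If $A$ is $c$-acute, then the squared diameter of $\sqrt{\varrho N}A$ is at most $2(1-c)\varrho N$. This leads to the quantities
\[
\Xi_w:=\inf_{\varrho>0}\big\{m(2(1-c)\varrho)+J(\varrho)\big\},\qquad
\Xi_E:=\inf_{D>0}\Big\{m(D)+\tfrac12\Big(D-1-\log\frac D4\Big)\Big\},
\]
the second being the Euclidean counterpart of the first. For now we allow the value $-\infty$.

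\subsection{Construction via lifting}

A Euclidean set can be lifted to a sphere with little change in diameter if its points have nearly equal norms. We show that such a subset of a Cartesian power has almost the same value of $G$ as the whole power.

\begin{lemma}\label{lem:lift}
Let $0\le c<1$ and $\varrho,\eta>0$. For all large $N$, there is a $c$-acute set $A\subset\Sph^{N-1}$ with
\[
\log G\big(\sqrt{\varrho N}\,A\big)\le N\big(m(2(1-c)\varrho)+\eta\big).
\]
\end{lemma}
\begin{proof}
By the continuity of $m$, we can choose $D<2(1-c)\varrho$ and $Y_0\subset\R^k$ with
\[
(\diam Y_0)^2\le Dk,\qquad \tfrac1k\log G(Y_0)<m(2(1-c)\varrho)+\eta .
\]
By Jung's theorem, we may translate $Y_0$ so that $\|y\|^2\le Dk/2$ on $Y_0$. Let $M:=\lfloor(N-1)/k\rfloor$ and $Y:=Y_0^M$. The implied constants below do not depend on $N$.

Let $P$ be the probability measure on $(\R^k)^M$ with density proportional to $e^{-R_Y^2/2}$. Under $P$, the blocks $x_1,\dots,x_M$ are independent and identically distributed, and $\E_PR_Y^2=O(M)$. Choose measurably a point $y(x_i)\in Y_0$ farthest from $x_i$. Put $\lambda:=\E_P\|y(x_1)\|^2$ and
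\[
Y':=\big\{y\in Y:\ \big|\|y\|^2-\lambda M\big|\le M^{2/3}\big\}.
\]
The point $(y(x_1),\dots,y(x_M))$ is farthest from $x$ in $Y$. By Chebyshev's inequality, it lies in $Y'$ with probability $1-O(M^{-1/3})$. Hence $Y'\ne\emptyset$ for large $N$, and the set $S:=\{R_{Y'}<R_Y\}$ has $P(S)=O(M^{-1/3})$.

By (G1), the function
\[
f(t):=\log\int\exp\Big(-\tfrac12\max\{R_{Y'}(x),R_Y(x)-t\}^2\Big)\,dx,\qquad t\ge0,
\]
is concave. The squared maximum equals $R_Y^2$ off $S$, and is at least $R_Y^2-2tR_Y$ on $S$. Therefore
\[
f'(0^+)\le\E_P[R_Y\mathbf 1_S]\le\big(P(S)\,\E_PR_Y^2\big)^{1/2}=O(M^{1/3}).
\]
The maximum equals $R_Y$ at $t=0$, and it equals $R_{Y'}$ at $t=\diam Y=O(M^{1/2})$. Concavity now gives
\begin{equation}\label{eq:shell}
\log G(Y')\le M\log G(Y_0)+O(M^{5/6}).
\end{equation}

For $y\in Y'$, put $t(y):=\sqrt{\varrho N-\|y\|^2}$. Since $\|y\|^2\le DN/2$ and $D/2<\varrho$, these numbers lie in an interval $I$ of length $O(N^{1/6})$. The set
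\[
\hat Y:=\{(y,t(y),0,\dots,0):y\in Y'\}\subset\R^N
\]
lies on the sphere of radius $\sqrt{\varrho N}$. For large $N$, its squared diameter is at most $DN+|I|^2\le2(1-c)\varrho N$. So $A:=\hat Y/\sqrt{\varrho N}$ is $c$-acute. Finally,
\[
R_{\hat Y}(x,t,x')^2\ge R_{Y'}(x)^2+\dist(t,I)^2+\|x'\|^2,
\]
whence $G(\hat Y)\le(1+|I|)\,G(Y')$. Together with \eqref{eq:shell} and $kM/N\to1$, this proves the lemma.
\end{proof}

\subsection{Volume computation}

\begin{proposition}\label{prop:upper}
We have $\limsup_n\frac1n\log T_n(w)\le\Xi_w$ and $\limsup_n\log r_n\le\Xi_E$.
\end{proposition}
\begin{proof}
Fix $\varrho,\eta>0$ and take $A$ from Lemma~\ref{lem:lift}. The direction and the length of $g$ are independent. So \eqref{eq:F} and Markov's inequality give
\[
\nu_n(K(A))\cdot\Prob\big(\big|\|g\|-\sqrt N\big|\le1\big)\le\Prob\big(F_A(g)\le\kappa/2\big)\le e^{\mu\kappa/2}\,\E e^{-\mu F_A(g)}.
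\]
The probability on the left has a positive limit. The first assertion follows from (S2) and \eqref{eq:laplace}.

For the second, take $Y_0\subset\R^k$ with $(\diam Y_0)^2\le Dk$, and let $Y:=Y_0^{\lfloor n/k\rfloor}\times\{0\}\subset\R^n$. Let $K\supset Y$ have constant width $\sqrt{Dn}$. Then $R_Y^2\le Dn$ on $K$, so
\[
\vol_n(K)\le(2\pi)^{n/2}e^{Dn/2}\,G(Y_0)^{\lfloor n/k\rfloor}.
\]
The ball of the same width has volume $(2\pi eD/4)^{n/2}e^{o(n)}$. Divide, and take the infimum over $Y_0$ and $D$.
\end{proof}

\section{Matching lower bounds}\label{sec:lower}

For convex functions, the use of Markov's inequality above loses almost nothing.

\begin{lemma}\label{lem:ehrhard}
Let $F$ be a finite convex function that takes a negative value, and let $0<\Lambda\le1$. If $\E e^{-\mu F(g)}\ge\Lambda$ for all $\mu>0$, then
\[
\gamma\{F\le0\}\ge\frac{\Lambda}{3+3\sqrt{2\log(1/\Lambda)}}.
\]
\end{lemma}
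\begin{proof}
Write $\Lambda=e^{-b^2/2}$ with $b\ge0$. By the standard estimate $\Phi(-b)\ge e^{-b^2/2}/(3+3b)$, it suffices to show that $\gamma\{F\le0\}\ge\Phi(-b)$. Suppose instead that $\gamma\{F\le0\}=\Phi(-a)$ with $a>b$.

The concave function in (G2) tends to $+\infty$, so it has a supergradient $k>0$ at $t=0$. Thus $\gamma\{F\le t\}\le\Phi(-a+kt)$ for all $t$. This says that $F(g)$ stochastically dominates $(a+\xi)/k$, where $\xi$ is standard normal. With $\mu=ak$ we obtain
\[
\E e^{-\mu F(g)}\le\E e^{-a(a+\xi)}=e^{-a^2/2}<\Lambda,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:limit}
We have $\lim_n\frac1n\log T_n(w)=\Xi_w$ and $\lim_n\log r_n=\Xi_E$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:upper}, only the lower bounds remain, and we may assume that $\Xi_w$ and $\Xi_E$ are finite.

Let $K=K(A)\in\mathcal C_n(w)$ as in (S1). The function $F_A$ is negative at $\sqrt Nx$ for every interior point $x$ of $K$. By \eqref{eq:laplace}, $\E e^{-\mu F_A(g)}\ge e^{N\Xi_w}$ for all $\mu>0$. By \eqref{eq:F}, the set $\{F_A\le0\}$ lies in the cone over $K$. Lemma~\ref{lem:ehrhard} therefore gives $\nu_n(K)\ge e^{N\Xi_w-o(N)}$, uniformly in $K$.

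Now let $K\subset\R^n$ have constant width $2$, with $0\in K$. Put $F:=(R_K^2-4)/2$, so that $K=\{F\le0\}$. Given $\mu>0$, define $D$ by $\mu+1=Dn/4$. Since $\|x\|\le R_K(x)$,
\[
\E e^{-\mu F(g)}\ge e^{2\mu}(\mu+1)^{-n/2}\,G\big(\sqrt{\mu+1}\,K\big)
\ge e^{-2}\Big(\frac{Dn}4\Big)^{-n/2}e^{n(m(D)+D/2)}
\ge e^{-2}\Big(\frac en\Big)^{n/2}e^{n\Xi_E}.
\]
By Lemma~\ref{lem:ehrhard},
\[
\vol_n(K)\ge(2\pi)^{n/2}\gamma(K)\ge(2\pi e/n)^{n/2}e^{n\Xi_E-o(n)}.
\]
Since $\vol_n(\mathbb B_E^n)=(2\pi e/n)^{n/2}e^{o(n)}$, the proof is complete.
\end{proof}

\section{The profile}\label{sec:profile}

\subsection{A Schramm-type lower bound}

The duality argument below needs $z(s)>0$ for small $s>0$. We prove an explicit bound. As in Schramm's arguments \cite{SchrammVol,SchrammIll}, the diameter enters through the reflection $x\mapsto-x$. We combine this with the improved Gaussian Poincar\'e inequality for even functions, familiar from \cite{CFM}.

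\begin{proposition}\label{prop:schramm}
For $0<s<1$, we have $z(s)^2\ge4s/\big(s+\sqrt{12-3s^2}\big)$.
\end{proposition}
\begin{proof}
Let $Y\subset\R^n$ have diameter $d$. Put $\beta:=1-s^2$, $k:=d^2/(4\beta)$, and
\[
\psi(\zeta):=\frac1\beta\Big(\max_{y\in Y}\langle-\zeta,y\rangle-k\Big).
\]
This function is convex, and $\psi(\zeta)+\psi(-\zeta)\le(d\|\zeta\|-2k)/\beta\le\|\zeta\|^2/2$. Let $\varphi_0$ be the convex envelope of $\|\zeta\|^2/2-\psi(-\zeta)$; then $\varphi_0\ge\psi$. The Legendre transform of $\varphi_0$ is $\max_y\|x+y/\beta\|^2/2$ plus a constant, which is $1$-strongly convex. Hence $\nabla\varphi_0$ is $1$-Lipschitz. It follows that
\[
\varphi(\zeta):=\tfrac12\big(\varphi_0(\zeta)+\|\zeta\|^2/2-\varphi_0(-\zeta)\big)
\]
has a Lipschitz gradient and satisfies
\begin{equation}\label{eq:phi}
\varphi\ge\psi,\qquad0\preceq\nabla^2\varphi\preceq I\ \text{ a.e.},\qquad\varphi(\zeta)+\varphi(-\zeta)=\|\zeta\|^2/2 .
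\end{equation}

The function $\Theta(\zeta):=\|\zeta\|^2/2-\beta\varphi(\zeta)-k$ is $s^2$-strongly convex. For every $y\in Y$ we have $\Theta(\zeta)\le\|\zeta\|^2/2+\langle\zeta,y\rangle$. Passing to Legendre transforms, we obtain for all $x$ and $\zeta$
\begin{equation}\label{eq:theta}
\tfrac12R_Y(x)^2\le\Theta^*(x)\le\langle\zeta,x\rangle-\Theta(\zeta)+\frac{\|x-\nabla\Theta(\zeta)\|^2}{2s^2}.
\end{equation}

Let $\zeta=\lambda g$ with $\lambda>0$, and put $p:=\E\nabla\varphi(\zeta)$. By \eqref{eq:phi}, $\E\varphi(\zeta)=\lambda^2n/4$ and $\E\nabla^2\varphi(\zeta)=I/2$. Moreover, the map $\nabla\varphi(\zeta)-\zeta/2$ is even and $\frac12$-Lipschitz. It has no Hermite component of degree one, so its total variance is at most $\lambda^2n/8$ by (G4). Consequently $\E\|\nabla\varphi(\zeta)-p\|^2\le3\lambda^2n/8$.

For $0<b\le1$, consider the bi-Lipschitz map
\[
X(\zeta):=\zeta-(1-b)\nabla\varphi(\zeta)-(b-s^2)p .
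\]
It satisfies $X-\nabla\Theta=(b-s^2)(\nabla\varphi-p)$. Taking $x=X(\zeta)$ in \eqref{eq:theta} gives
\[
\tfrac12\E R_Y(X)^2\le k+\tfrac12\lambda^2nH,
\]
where
\[
H:=1+b-\frac{1+s^2}2+\frac{3(b-s^2)^2}{8s^2}=\frac{4-s^2}8+\frac b4+\frac{3b^2}{8s^2}.
\]
By the concavity of the logarithm, $\log\det\nabla X\ge(\tr\nabla^2\varphi)\log b$, and the right-hand side has mean $\frac n2\log b$. Substituting $x=X(\zeta)$ in the definition of $G$ and applying Jensen's inequality, we get
\[
\log G(Y)\ge\tfrac n2\big(1+\log\lambda^2+\log b-\lambda^2H\big)-k .
\]
The choice $\lambda^2=1/H$ yields $z(s)^2\ge b/H$. Finally, take $b=s\sqrt{(4-s^2)/3}\le1$.
\end{proof}

\begin{remark}
The choice $b=s^2$ gives $z(s)^2\ge2s^2/(1+s^2)$. Through Theorem~\ref{thm:formula}, this recovers Schramm's constant $\sqrt3-1$ and the Schramm-type bound of \cite{HPS} for $w>\pi/2$. As noted in \cite{HPS}, the width $2\pi/3$ is tied to upper bounds in Borsuk's problem. Exponential improvements there appear in notes cited in \cite{ABPR}. We have not consulted those notes, and they may overlap with Proposition~\ref{prop:schramm}.
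\end{remark}

By \eqref{eq:zm}, $\log z$ is a non-decreasing, concave, upper semicontinuous function of $1/(1-s^2)$. It is finite for $s>0$ by Proposition~\ref{prop:schramm}. Hence $z$ is continuous on $[0,1)$, the maximum in \eqref{eq:Z} is attained, and $Z$ is continuous on $(0,1]$.

\subsection{Effective radius computation}

\begin{lemma}\label{lem:dual}
Let $j$ be a differentiable, strictly convex function on $(0,\infty)$ with $j'(0^+)=-\infty$ and $j'(\infty)=(1+c)/4$, where $0<c\le1$. Then
\[
\inf_{D>0}\{m(D)+j(D)\}=\max_{s\ge0,\ s^2<c/(1+c)}\Big\{\log z(s)+\min_{D>0}\Big(j(D)-\frac D{4(1-s^2)}\Big)\Big\}.
\]
\end{lemma}
\begin{proof}
The condition on $s$ says that $1/(4(1-s^2))<j'(\infty)$. The inequality ``$\ge$'' follows from \eqref{eq:zm}. Using \eqref{eq:zm} for one admissible $s>0$, we also see that $m+j\to\infty$ as $D\to\infty$. Since $m+j$ decreases near $0$, it has a minimizer $D_0>0$.

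Then $-j'(D_0)$ is a subgradient of $m$ at $D_0$. By Lemma~\ref{lem:m}, $j'(D_0)=1/(4(1-s^2))$ for some $s\ge0$, and this $s$ is admissible. For it, both the infimum in \eqref{eq:zm} and the inner minimum above are attained at $D_0$. This gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The limits exist by Proposition~\ref{prop:limit}, and it remains to evaluate them.

If $w\ge\pi/2$, then $\kappa=0$ and $J(\varrho)=\varrho/2$. Thus $\Xi_w=\log z(\sqrt c)$ by \eqref{eq:zm}.

If $w<\pi/2$, then $\kappa=c$ and $J'(\varrho)=\frac12(1-c^2-c/\mu)$. So Lemma~\ref{lem:dual} applies to $j(D):=J\big(D/(2-2c)\big)$. Put
\[
\theta:=1-\frac{1-c}{1-s^2}=\frac{c-s^2}{1-s^2}.
\]
The inner minimum in the lemma is the minimum of $\frac12\big(\theta\varrho-c\mu-\log(1+c\mu)\big)$. It is attained at $\mu=c/(\theta-c^2)$, where $\theta\varrho=c\mu$. Hence it equals
\[
\frac12\log\Big(1-\frac{c^2}\theta\Big)=\frac12\log\frac{(1-c)\,(c-(1+c)s^2)}{c-s^2}.
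\]
Since $\sin^2(w/2)=(1-c)/2$, we obtain $\sigma(w)=Z(c)$.

In the Euclidean case, apply Lemma~\ref{lem:dual} with $c=1$ and $j(D)=\frac12\big(D-1-\log\frac D4\big)$. The inner minimum is $\frac12\log\frac{2(1-2s^2)}{1-s^2}$, so $\lim_nr_n=Z(1)$. The last equality of the theorem follows from the continuity of $Z$.
\end{proof}

\section{Gaussian lower bounds near the central width}\label{sec:central}

\subsection{A monotonicity formula}

Let $C\subset\R^N$ be a closed convex cone with non-empty interior, and let $C^*:=\{y:\langle x,y\rangle\ge0\text{ for all }x\in C\}$. For $0<\omega<\pi$, let $g,g'$ be standard Gaussian vectors with correlation $-\cos\omega$, and put
\[
p(\omega):=\Prob(g\in C,\ g'\in C).
\]
For the orthant, $p(\omega)=(\omega/2\pi)^N$.

\begin{proposition}\label{prop:mono}
If $C^*\subset C$, then $p(\omega)/\omega^N$ is non-increasing on $(0,\pi)$.
\end{proposition}
\begin{proof}
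Put $q:=\cos\omega$ and $\Psi(a,b):=\frac12\|a\|^2+\frac12\|b\|^2+q\langle a,b\rangle$. After rescaling by $\sin\omega$,
\[
p(\omega)=\Big(\frac{\sin\omega}{2\pi}\Big)^N\int_{C\times C}e^{-\Psi(a,b)}\,da\,db .
\]
In this proof, $\E$ refers to the probability measure on $C\times C$ with density proportional to $e^{-\Psi}$. The domain is invariant under scaling $a$ or $b$, which gives
\[
\E\langle a,a+qb\rangle=\E\langle b,b+qa\rangle=N .
\]
Set $k:=\E\langle b,a+qb\rangle=qN+\sin^2\omega\;\E\langle a,b\rangle$. Then
\begin{equation}\label{eq:k}
\frac{p'(\omega)}{p(\omega)}=N\cot\omega+\sin\omega\;\E\langle a,b\rangle=\frac k{\sin\omega},\qquad
\E\|b\|^2=\frac{N-qk}{\sin^2\omega}.
\end{equation}
We must show that $k\le N\sin\omega/\omega$.

For $t\ge0$, take the Moreau decomposition \cite{Moreau}
\[
a-tb=u-v,\qquad u\in C,\quad v\in C^*\subset C,\quad\langle u,v\rangle=0 .
\]
Here $u$ is the metric projection of $a-tb$ onto $C$. The function $V(t):=\E\|v\|^2=\E\dist(a-tb,C)^2$ is continuously differentiable, with $V(0)=0$ and $V'(t)=2\E\langle v,b\rangle$.

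Fix $t>0$ and consider the Lipschitz vector field $(a,b)\mapsto(u,v/t)$ on $\R^{2N}$. If $P$ denotes the derivative of the metric projection at $a-tb$, the divergence of this field is $\tr P+\tr(I-P)=N$ almost everywhere. The field takes values in the convex cone $C\times C$, so its outward flux through the boundary is non-positive. The divergence theorem with the weight $e^{-\Psi}$ gives
\[
N\le\E\Big[\langle u,a+qb\rangle+\frac1t\langle v,b+qa\rangle\Big].
\]
Substitute $u=a-tb+v$ and $\langle v,a\rangle=t\langle v,b\rangle-\|v\|^2$. With $Q(t):=t^2+2qt+1$, the inequality becomes
\[
N\le N-tk+\frac{QV'-Q'V}{2t},\qquad\text{that is,}\qquad\Big(\frac VQ\Big)'\ge\frac{2kt^2}{Q^2}.
\]
Since $V(t)\le\E\|a-tb\|^2$, we have $\limsup_{t\to\infty}V/Q\le\E\|b\|^2$. Integrating over $(0,\infty)$ and using \eqref{eq:k}, we find
\[
\frac{N-qk}{\sin^2\omega}\ge k\int_0^\infty\frac{2t^2\,dt}{Q(t)^2}=k\,\frac{\omega-q\sin\omega}{\sin^3\omega}.
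\]
The terms containing $q$ cancel, leaving $k\le N\sin\omega/\omega$.
\end{proof}

Since $p(\pi/2)=\gamma(C)^2$, Proposition~\ref{prop:mono} gives
\begin{equation}\label{eq:double}
\gamma(C)^2\ge\Big(\frac{\pi}{2(\pi-\varepsilon)}\Big)^Np(\pi-\varepsilon),\qquad0<\varepsilon\le\frac\pi2 .
\end{equation}
As $\varepsilon\to0$ we have $p(\pi-\varepsilon)\to\gamma(C)$, so $\gamma(C)\ge2^{-N}$. For self-dual cones this is the inequality conjectured by Bezdek (see \cite[Section~1]{HPS}). The orthant attains it, so $T_n(\pi/2)=2^{-N}$. By Theorem~\ref{thm:formula},
\begin{equation}\label{eq:z0}
z(0)=1/2 .
\end{equation}

\subsection{Neighboring widths}

For width $\pi/2+\delta$, we apply \eqref{eq:double} with $\varepsilon$ of order $\sqrt\delta$, and we bound $p(\pi-\varepsilon)$ by the profile itself. This is the source of the square root.

\begin{proposition}\label{prop:rec}
Let $0\le s_0<s<1$ and $\varepsilon:=\tan^{-1}\big(2\sqrt{s^2-s_0^2}\big)$. Then
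\[
z(s)^2\ge\frac{z(s_0)}{2(1-\varepsilon/\pi)}.
\]
\end{proposition}
\begin{proof}
Let $\cos w=-s^2$, and let $K=K(A)\in\mathcal C_n(w)$, where $A$ is $s^2$-acute. Write $h:=h_A$, which is $1$-Lipschitz. The cone over $K$ is $C=\{h\le0\}$. Its dual is generated by $A$, so $C^*\subset C$.

Put $\delta:=s^2-s_0^2$. The set $\mu A$ has squared diameter at most $2(1-s^2)\mu^2$. So the definition of $z(s_0)$ gives, for all $\mu>0$,
\begin{equation}\label{eq:single}
\E e^{-\mu h(g)}=e^{\mu^2/2}G(\mu A)\ge z(s_0)^N\exp\Big(\frac{\mu^2}2\Big(1-\frac{1-s^2}{1-s_0^2}\Big)\Big)\ge z(s_0)^Ne^{\delta\mu^2/2}.
\end{equation}

Let $g':=g\cos\varepsilon+g''\sin\varepsilon$, where $g''$ is an independent copy of $g$. The function $f:=e^{-\mu h/2}$ satisfies $\|\nabla f\|^2\le\mu^2f^2/4$. Apply (G4) and Jensen's inequality for the convex function $k\mapsto\cos^k\varepsilon$, with weights $\|f_k\|_2^2/\|f\|_2^2$. This yields
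\begin{equation}\label{eq:pair}
\E f(g)f(g')\ge(\cos\varepsilon)^{\mu^2/4}\,\E f(g)^2=(1+4\delta)^{-\mu^2/8}\,\E e^{-\mu h(g)}.
\end{equation}

Now $F:=\frac12\big(h(g)+h(g')+3\big)$ is a convex function of $(g,g'')\in\R^{2N}$. It is negative when $g=g''$ is a large multiple of an interior point of $C$. Put $\eta:=\frac\delta2-\frac18\log(1+4\delta)>0$. By \eqref{eq:single} and \eqref{eq:pair},
\[
\E e^{-\mu F}\ge z(s_0)^Ne^{\eta\mu^2-3\mu/2}\ge z(s_0)^Ne^{-9/(16\eta)}\qquad\text{for all }\mu>0 .
\]
Lemma~\ref{lem:ehrhard} gives $\Prob(F\le0)\ge z(s_0)^Ne^{-o(N)}$, uniformly in $K$.

Condition on the convex set $\{F\le0\}$. The difference $h(g)-h(g')$ then has mean zero by symmetry, and variance at most $4$ by (G3). So $|h(g)-h(g')|\le3$ with conditional probability at least $5/9$. Together with $h(g)+h(g')\le-3$, this forces $g,g'\in C$. Therefore
\[
p(\pi-\varepsilon)\ge z(s_0)^Ne^{-o(N)}.
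\]
Insert this in \eqref{eq:double}, take the infimum over $K$, and use $T_n(w)^{1/n}\to z(s)$.
\end{proof}

\subsection{Proof of the remaining results}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
The value of $z(0)$ is \eqref{eq:z0}. The two lower bounds in \eqref{eq:zbounds} are Proposition~\ref{prop:rec} with $s_0=0$, and Proposition~\ref{prop:schramm}. For the upper bound, we use the $s^2$-acute set from \cite{HPS},
\[
A:=\big\{(s,\sqrt{1-s^2}\,u):u\in\Sph^{n-1}\cap\R^n_+\big\},
\]
with $\cos w=-s^2$. Let $x^-$ denote the negative part of $x\in\R^n$. If $(x_0,x)$ lies in the cone over $K(A)$ and $x^-\ne0$, then $sx_0\ge\sqrt{1-s^2}\,\|x^-\|$. The Gaussian tail bound in $x_0$ gives
\[
\nu_n(K(A))\le\int_{\R^n}\exp\Big(-\frac{1-s^2}{2s^2}\|x^-\|^2\Big)d\gamma(x)=\Big(\frac{1+s}2\Big)^n .
\]
By (S2) and Theorem~\ref{thm:formula}, $z(s)\le(1+s)/2$.

Next, let $k:=\liminf_{s\to0^+}s^{-1}\log(2z(s))$, so that $0\le k\le1$. Proposition~\ref{prop:rec} with $s_0=s/2$ gives
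\[
2\log(2z(s))\ge\log(2z(s/2))+\frac1\pi\tan^{-1}(\sqrt3\,s).
\]
Hence $2k\ge k/2+\sqrt3/\pi$, that is, $k\ge2/(\pi\sqrt3)$.

For $w>\pi/2$ we have $\sqrt2\,\sigma(w)=2z(\sqrt c)/\sqrt{1+c}$. Since $c\sim|w-\pi/2|$, this proves \eqref{eq:cusp} from the right. For $w<\pi/2$, rewrite \eqref{eq:Z} as
\begin{equation}\label{eq:Z2}
\sqrt2\,\sigma(w)=\max_s\,2z(s)\Big(1-\frac{cs^2}{c-s^2}\Big)^{1/2}.
\end{equation}
This is at most $2z(\sqrt c)\le1+\sqrt c$. For $s^2=c(1-c^{1/4})$ we have $s\sim\sqrt c$, and the last factor in \eqref{eq:Z2} is $1-O(c^{3/4})$. This proves \eqref{eq:cusp} from the left. In particular, $\sigma$ is continuous at $\pi/2$. Continuity elsewhere follows from that of $z$ and $Z$.

For fixed $w<\pi/2$, the last factor in \eqref{eq:Z2} is $1-O(s^2)$ as $s\to0$. Since $k>0$, the maximum exceeds $1$ and is attained at some $s>0$. For fixed $s>0$, that factor is strictly increasing in $c$. So $\sigma$ is strictly decreasing on $(0,\pi/2]$.

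It remains to show that $\sigma(w)>1/\sqrt2$ for $w>\pi/2$, that is, $4z(s)^2>1+s^2$ for $0<s<1$. If $s\le1/2$, then $\tan^{-1}2s\ge\pi s/2$, and \eqref{eq:zbounds} gives $4z(s)^2\ge(1-s/2)^{-1}>1+s^2$. If $s\ge1/2$, use $s+\sqrt{12-3s^2}\le4$ in \eqref{eq:zbounds} to get $4z(s)^2\ge4s\ge2>1+s^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
By Theorem~\ref{thm:formula},
\[
\lim_{n\to\infty}r_n=\max_{0\le s\le1/\sqrt2}\ \frac{2z(s)}{1+s}\,\phi(s),\qquad\phi(s):=\Big(\frac{(1+s)(1-2s^2)}{2(1-s)}\Big)^{1/2}.
\]
The derivative $\phi'$ has the sign of $2s^3-2s^2-2s+1$, which decreases on this interval. So $\phi$ has its unique maximum at $s_*$. From $1-2s_*^2=2s_*(1-s_*^2)$ we get $\phi(s_*)=r_*$. The factor $2z(s)/(1+s)$ is at most $1$. Therefore the maximum equals $r_*$ exactly when $z(s_*)=(1+s_*)/2$. By Theorem~\ref{thm:formula}, this is equivalent to $\sigma(w_*)=\sigma_u(w_*)$.
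\end{proof}

\end{document}
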